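\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\title[Diffusion-independent bounds for quadratic systems]{Diffusion-independent bounds for quadratic reaction-diffusion systems with mass control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
We consider reaction-diffusion systems with mass control in which every species is consumed at most at a bimolecular rate. In all dimensions, and on every bounded time interval, we prove an $L^\infty$-bound which does not depend on the diffusion coefficients. These may be zero or arbitrarily large. Hence solutions are global for all such reaction-diffusion-ODE systems and shadow systems, and in particular for every bimolecular reaction network with immobile species. The result fails for every reaction order above two. The natural a priori bound is scale invariant and large, and the proof shows that a heat potential of the mass cannot pass to smaller scales without losing a fixed fraction of its size. For a class of complex balanced networks with immobile species we also obtain bounds uniform in time and exponential convergence to equilibrium.
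\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

Fix a dimension $n\ge1$ and a domain $\Omega\subset\R^n$. This paper concerns $m$ interacting species whose concentrations $u=(u_1,\ldots,u_m)$ evolve according to
\begin{equation}\label{S}\tag{S}
\begin{cases}
\pa_tu_i-d_i\Delta u_i=f_i(u), &x\in\Omega,\ t>0,\\
d_i\nabla u_i\cdot\nu=0, &x\in\pa\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x), &x\in\Omega.
\end{cases}
\end{equation}
We call the $i$-th species \emph{mobile} if $d_i>0$ and \emph{immobile} if $d_i=0$. An immobile species obeys an ordinary differential equation at each point and has no boundary condition. Writing $|u|=u_1+\ldots+u_m$ for $u\in\R^m_+$, we assume that the following holds for some $K\geq1$.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,start=0]
\item\label{A0} The domain $\Omega$ is bounded and smooth, with outer normal $\nu$. For all $i$ we have $d_i\ge0$ and $0\le u_{i,0}\in L^\infty(\Omega)$.
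\item\label{A1} (Regularity) The map $f=(f_1,\ldots,f_m)$ is locally Lipschitz on $\R^m_+$.
\item\label{A2} (Bimolecular consumption) $f_i(u)\ge-Ku_i(1+|u|)$ for all $i$ and all $u\in\R^m_+$.
\item\label{A3} (Mass control) $\sum_{i=1}^mf_i(u)\le K(1+|u|)$ for all $u\in\R^m_+$.
\end{enumerate}
Condition \eqref{A2} keeps solutions nonnegative. It holds for every quasi-positive $f$ whose components are polynomials of degree at most two. Both \eqref{A2} and \eqref{A3} hold for every mass action network with at most two molecules on each side of each reaction. If all the $d_i$ coincide, the maximum principle applied to $|u|$ gives
\begin{equation}\label{equal}
1+|u(x,t)|\le e^{Kt}\bigl(1+\||u_0|\|_{L^\infty(\Omega)}\bigr),
\end{equation}
whatever their common value may be. No such argument is available for distinct coefficients.

\medskip
Positivity and mass control alone do not prevent blow-up, as Pierre and Schmitt showed \cite{PS97}; see also the survey \cite{Pie10}. One way to obtain bounds is to restrict the diffusion. Cupps, Morgan and Tang \cite{CMT21}, following \cite{CDF14}, proved global existence and boundedness for mass dissipating systems whose diffusion coefficients are either nearly equal or large. Another way is to restrict the order of the reactions. For quadratic systems, global existence in all dimensions is due to Kanel \cite{Kan90} in the whole space, to Caputo, Goudon and Vasseur \cite{CGV19} and Souplet \cite{Sou18} under an entropy inequality, and to Fellner, Morgan and Tang \cite{FMT20,FMT21} under mass control in bounded domains. Short proofs for the four-species model in dimensions $n\le3$ are given in \cite{BDD26}.

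All these results need $\min_id_i>0$, and their bounds depend on the diffusion coefficients. In applications, however, these coefficients often differ by orders of magnitude, and receptors, adsorbed molecules or cells may not move at all. Much less is known in this situation. Particular reversible reactions with degenerate diffusion were studied in \cite{DFPV07,DF15,EMT20}. For $A_1+A_2\rightleftharpoons A_3+A_4$ with one immobile species, Einav, Morgan and Tang \cite{EMT20} obtained classical solutions and convergence to equilibrium if $n\le2$, or if the positive coefficients satisfy a closeness condition. In the other direction, Marciniak-Czochra, Karch, Suzuki and Zienkiewicz \cite{MKSZ16} found mass controlled systems which are globally well posed for positive coefficients, but blow up once one coefficient is set to zero. To our knowledge it has remained open whether bimolecular reactions can behave in this way.

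\medskip
Our main result shows that they cannot. As in \eqref{equal}, the bound does not involve the diffusion coefficients at all.

\begin{theorem}\label{main}
Assume \eqref{A0}--\eqref{A3}. Then \eqref{S} has a unique global strong solution. Moreover, for all $M,T>0$ there is a constant $C=C(\Omega,m,K,M,T)$ such that, if $\|u_{i,0}\|_{L^\infty(\Omega)}\le M$ for all $i$, then
\begin{equation}\label{bound}
\max_{i=1,\ldots,m}\|u_i\|_{L^\infty(\Omega\times(0,T))}\le C\qquad\text{for all }(d_1,\ldots,d_m)\in[0,\infty)^m.
\end{equation}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item No entropy inequality is assumed. The solution is classical if the initial data of the immobile species are H\"older continuous.
\item The order two is optimal in every dimension, and the dependence on $T$ cannot be removed even if the mass is conserved; see Proposition \ref{sharp}. This differs from the case of fixed positive coefficients, where slightly superquadratic growth is admissible \cite{FMT20}.
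\item Rescaling the unknowns, one may replace $\sum_if_i$ in \eqref{A3} by any combination with positive weights.
\item The constant $C$ is obtained by contradiction and is not explicit.
\end{itemize}
\end{remark}

The proof has two parts. In the first, the mobile species have comparable diffusion coefficients. Mass control then bounds a potential $\Gamma_\tau\rho$ of the total density $\rho$, which behaves like the Newtonian potential truncated at distance $\sqrt\tau$. This bound is invariant under the scaling of a quadratic system, so we need to show that $\Gamma_\tau\rho$ is \emph{small} for small $\tau$. For positive coefficients, \cite{FMT20} gains the necessary margin from a H\"older estimate for a uniformly parabolic equation solved by $\int_0^t\sum_id_iu_i$. With immobile species this equation degenerates, and we argue differently.

Think of the mass as a collection of particles. By \eqref{A2}, a moving particle reacts at a rate of at most $K(1+\rho)$. Since the potential of $\rho$ is bounded, a fixed fraction of the particles heading for a point $x$ reach it before they react, and their contribution to the potential at $x$ is used up. Particles which have not yet reacted while moving cannot concentrate. This leads to the inequality
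\[
\Gamma_{\tau'}\rho(t)\le q\,e^{2(t-s)/\tau}\,\Gamma_\tau\rho(s)+C_s\sqrt{\tau'},\qquad\tau'\le\tau,\quad s\le t\le s+\tau,
\]
where $q<1$ and $C_s$ depends only on the solution up to time $s$. It excludes concentration at a first singular time. In the second part, we split arbitrary coefficients into groups of comparable size and treat these from the fastest to the slowest. For a given group, the slower species act as immobile ones and the faster species act as slowly varying coefficients.

\medskip
We give two applications. The first concerns singular limits. We allow $d_i=\infty$, meaning that for $t>0$ the component $u_i$ is constant in space and is driven by the spatial average of $f_i(u)$. The resulting problem is called a shadow system.

\begin{corollary}\label{limits}
Assume \eqref{A0}--\eqref{A3}, but with $d\in[0,\infty]^m$. Then \eqref{S} has a unique global solution $u$, and it obeys the bound in \eqref{bound}. If $d^k\in[0,\infty)^m$ and $d^k\to d$, the corresponding solutions satisfy $u^k(t)\to u(t)$ in $L^p(\Omega)$ for all $t>0$ and $p<\infty$.
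\end{corollary}

The second concerns the large time behavior of complex balanced networks; the terminology is recalled in Subsection \ref{CB}. We suppose that two immobile molecules never react with each other.

\begin{theorem}\label{equil}
Let $f$ be given by a complex balanced mass action network in which every complex consists of at most two molecules, at most one of them immobile. Assume \eqref{A0}, that all $u_{i,0}$ have positive averages, and that the compatibility class of these averages contains no boundary equilibrium. Let $u_\infty$ be the positive equilibrium of this class. Then the solution to \eqref{S} is bounded uniformly in time, and there are a steady state $u^*\in L^\infty(\Omega)^m$ and $C,\lambda>0$ with
\[
\sum_{i=1}^m\|u_i(t)-u_i^*\|_{L^\infty(\Omega)}\le Ce^{-\lambda t}\qquad\text{for all }t\ge0.
\]
The mobile components of $u^*$ and $u_\infty$ agree. If no conservation law involves only immobile species, then $u^*=u_\infty$.
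\end{theorem}

The state $u^*$ is given by \eqref{ustar}. Applied to $A_1+A_2\rightleftharpoons A_3+A_4$, Theorem \ref{equil} removes the restrictions in \cite{EMT20} on the dimension and on the positive diffusion coefficients.

\medskip
{\bf Organization.} Section \ref{comp} contains the main estimate. Section \ref{arb} deduces Theorem \ref{main} and shows that it is optimal. Corollary \ref{limits} and Theorem \ref{equil} are proved in Section \ref{appl}.

\medskip
{\bf Notation.} We write $\|\cdot\|_{p,\Omega}$ for the norm of $L^p(\Omega)$, $\ol g$ for the average of $g$ over $\Omega$, and $e^{t\Delta}$ for the Neumann heat semigroup. We use the mixed norms
\[
[g]_{p,(s,t)}=\operatorname*{ess\,sup}_{x\in\Omega}\Bigl(\int_s^t|g(x,\sigma)|^pd\sigma\Bigr)^{1/p},
\]
and omit the interval when it is the whole time interval under consideration. The space $W^{2,1,p}$ is the usual parabolic Sobolev space. Inequalities between functions hold almost everywhere.

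\section{Comparable or vanishing diffusion coefficients}\label{comp}

\begin{definition}[Strong solutions]
A strong solution to \eqref{S} on $[0,T)$ is a nonnegative function $u\in C([0,T);L^2(\Omega))^m$ which is bounded on $\Omega\times(0,T')$ for all $T'<T$ and satisfies
\begin{equation}\label{mild}
u_i(t)=e^{td_i\Delta}u_{i,0}+\int_0^te^{(t-s)d_i\Delta}f_i(u(s))\,ds,\qquad i=1,\ldots,m.
\end{equation}
\end{definition}

The usual contraction argument gives a unique maximal strong solution, which can be continued as long as it stays bounded. For positive times, its mobile components lie in $W^{2,1,p}$ for all $p<\infty$. Its immobile components are $C^1$ in time with values in $L^\infty(\Omega)$. If the latter are H\"older continuous initially, they remain so by Gronwall's lemma, and Schauder theory shows that the solution is classical.

\begin{lemma}[Neumann heat kernel]\cite{Dav89,CK15,Lun95}\label{heat}
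There is $C=C(\Omega)$ such that, for all $t>0$, the kernel $\mathsf p$ of $e^{t\Delta}$ satisfies
\begin{equation}\label{gauss}
\frac{e^{-C|x-y|^2/t}}{C\min\{t,1\}^{n/2}}\le\mathsf p(t,x,y)\le\frac{Ce^{-|x-y|^2/(Ct)}}{\min\{t,1\}^{n/2}},
\end{equation}
and for all $g\in L^\infty(\Omega)$
\begin{equation}\label{smooth}
\sqrt t\,\|\nabla e^{t\Delta}g\|_{\infty,\Omega}+t\,\|\Delta e^{t\Delta}g\|_{\infty,\Omega}\le C\|g\|_{\infty,\Omega}.
\end{equation}
\end{lemma}

These bounds are often stated for $t\le1$. They extend to $t>1$ by the semigroup property and the spectral gap.

Let $D>0$. We put $L=D\Delta$ and $P_\sigma=e^{\sigma L}$, and denote the kernel of $P_\sigma$ by $p_\sigma$. \emph{No constant in this section depends on $D$.} By \eqref{gauss}, there is $A=A(\Omega)\ge1$ such that
\begin{equation}\label{compare}
\Bigl(1+\frac{|x-y|}{\sqrt{D\sigma}}\Bigr)p_\sigma(x,y)\le Cp_{A\sigma'}(x',y')\quad\text{if }\sigma\le\sigma'\le2\sigma\text{ and }|x'-y'|\le2|x-y|.
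\end{equation}
For $0<\tau\le1$, $\lambda\ge0$ and $a>0$ define
\[
\Gamma_\tau g=\int_0^\infty\Bigl(1+\frac\sigma\tau\Bigr)^{-2}P_\sigma g\,d\sigma,\qquad G^a_\lambda F(t)=\int_0^te^{-\lambda\sigma}P_{a\sigma}F(t-\sigma)\,d\sigma.
\]
The kernel $\gamma_\tau$ of $\Gamma_\tau$ is symmetric, positive and increasing in $\tau$, and $\Gamma_\tau1=\tau$.

\begin{lemma}\label{operators}
Let $0<\tau\le1$, $r,\lambda>0$ and $a\in[1/K,1]$. Let $0\le g\in L^\infty(\Omega)$ and $0\le F\in L^\infty(\Omega\times(0,T))$. Then, with $C=C(\Omega,K,T)$,
\begin{gather}
L\Gamma_\tau g\le-g+\tfrac2\tau\Gamma_\tau g,\qquad P_r\Gamma_\tau g\le(1+\tfrac r\tau)^2\,\Gamma_\tau g,\label{LGamma}\\
p_r(x,z)\gamma_\tau(z,y)\le Cp_r(x,z)\gamma_\tau(x,y)+Cp_{Ar}(x,y)\gamma_\tau(z,y),\label{3G}\\
[G^a_\lambda F]_2\le C\lambda^{-1/2}[F]_1,\qquad[G^a_0F]_2\le C[F]_1,\label{mixed}\\
\|\Gamma_\tau G^a_0F(t)\|_{\infty,\Omega}\le C\sqrt\tau\,[F]_1\qquad\text{for }0\le t\le T.\label{smallscale}
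\end{gather}
\end{lemma}

\begin{proof}
Integration by parts in $\sigma$ gives $L\Gamma_\tau g=-g+\frac2\tau\int_0^\infty(1+\sigma/\tau)^{-3}P_\sigma g\,d\sigma$. Together with $1+\frac{\sigma+r}\tau\le(1+\frac\sigma\tau)(1+\frac r\tau)$, this proves \eqref{LGamma}.

If $|x-y|\le2|z-y|$, integrating \eqref{compare} in $\sigma$ gives $\gamma_\tau(z,y)\le C\gamma_\tau(x,y)$. Otherwise $|x-y|\le2|x-z|$, and then $p_r(x,z)\le Cp_{Ar}(x,y)$. This proves \eqref{3G}.

Extend $F$ by zero in time. For $\sigma\in[2^{j-1},2^j]$ we have $p_{a\sigma}\le Cp_{Aa2^j}$, so
\[
G^a_\lambda F(x,t)\le C\sum_{j\in\mathbb Z}e^{-\lambda2^{j-1}}\int_{2^{j-1}}^{2^j}\bigl(P_{Aa2^j}F(t-\sigma)\bigr)(x)\,d\sigma.
\]
For each $x$ and $j$, the function $t\mapsto(P_{Aa2^j}F(t))(x)$ has $L^1$-norm at most $[F]_1$. Young's inequality in time yields $[G_\lambda^aF]_2\le C[F]_1\sum_j2^{j/2}e^{-\lambda2^{j-1}}\le C\lambda^{-1/2}[F]_1$. Since $G_0^aF\le e^TG_1^aF$, we obtain \eqref{mixed}.

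Finally, split the integral $P_rG^a_0F(t)=\int_0^tP_{r+a\sigma}F(t-\sigma)d\sigma$ according to the dyadic size of $r+a\sigma$. There are at most $2+\log_2(1+T/r)$ pieces, and by \eqref{compare} each is bounded by $C[F]_1$. Thus $P_rG_0^aF(t)\le C(1+r^{-1/2})[F]_1$. Integration against $(1+r/\tau)^{-2}dr$ gives \eqref{smallscale}.
\end{proof}

We state the main result of this section for a system of differential inequalities. The function $V$ represents the immobile mass, and $b$ will later represent the species which diffuse much faster. No upper bound on the $F_i$ enters the estimate, which will be essential in Section \ref{arb}.

\begin{proposition}\label{key}
Let $l\geq 1$, $K\ge1$, $D>0$, $a_1,\ldots,a_l\in[1/K,1]$ and $0<T'\le T$. Let $w_1,\ldots,w_l,V,b\ge0$ and $F_1,\ldots,F_l$ be bounded functions on $\Omega\times(0,T')$ with
\begin{equation}\label{model}
\pa_tw_i-a_iLw_i=F_i,\qquad\nabla w_i\cdot\nu=0\text{ on }\pa\Omega,\qquad\pa_tV=-\sum_{i=1}^lF_i.
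\end{equation}
Put $w=\sum_iw_i$ and $\rho=w+V$, and assume that
\begin{equation}\label{hyp}
F_i\ge-K(b+\rho)w_i,\qquad\rho(0)\le K,\qquad[b]_2\le K,\qquad\sqrt D\,|\nabla b|\le K.
\end{equation}
Then $[w]_{2,(0,T')}\le C(\Omega,l,K,T)$.
\end{proposition}

In the next four lemmas we assume \eqref{model} and \eqref{hyp}, and all constants depend only on $\Omega,l,K,T$. We set
\begin{gather*}
\kappa=K(b+\rho),\qquad R_i=F_i+\kappa w_i\ge0,\qquad R=\sum_iR_i,\\
Z=\sum_ia_iw_i,\qquad Q(t)=1+[w]_{2,(0,t)}^2.
\end{gather*}
Thus $\pa_t\rho=LZ$ and $w/K\le Z\le\rho$.

\begin{lemma}[Basic bounds]\label{basic}
For $0\le s\le t\le T'$ and $0<\tau\le1$,
\begin{gather}
\Gamma_\tau\rho(t)+\int_s^tZ\,d\sigma\le e^{2(t-s)/\tau}\,\Gamma_\tau\rho(s),\label{potential}\\
\Gamma_\tau\rho(t)+\int_0^tw\,d\sigma+\int_s^tP_{a_i(\sigma-s)}\rho(\sigma)\,d\sigma\le C,\label{kato}\\
V(t)+\int_0^tR\,d\sigma\le CQ(t).\label{production}
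\end{gather}
\end{lemma}

\begin{proof}
By \eqref{LGamma}, $\pa_t\Gamma_\tau\rho=L\Gamma_\tau Z\le-Z+\frac2\tau\Gamma_\tau\rho$, which gives \eqref{potential}. The choice $s=0$, $\tau=1$ bounds the first two terms of \eqref{kato}, and also $\phi(t)=\int_0^tZ\,d\sigma$. Since $L\phi=\rho-\rho(0)$ and $\pa_t\phi\ge0$,
\[
\frac d{d\sigma}P_{a_i(\sigma-s)}\phi(\sigma)\ge a_i\bigl(P_{a_i(\sigma-s)}\rho(\sigma)-K\bigr).
\]
Integrating over $(s,t)$ bounds the third term. Finally,
\[
\pa_tV+R=KwV+Kw(b+w),
\]
and \eqref{production} follows from Gronwall's lemma at each point, using $[w]_1\le C$ and $[b]_2\le K$.
\end{proof}

\begin{lemma}[A continuation criterion]\label{criterion}
There is $\eps_0>0$ such that, for $0\le s\le t\le T'$,
\[
[w]_{1,(s,t)}\le\eps_0\quad\Longrightarrow\quad Q(t)\le CQ(s)^2.
\]
\end{lemma}

\begin{proof}
Let $W_i=K+G_0^{a_i}(R\one_{(0,s)})$. As $F_i\le R$, Duhamel's formula gives
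\begin{equation}\label{old}
w_i(\sigma)\le W_i(\sigma)\ \text{ for }\sigma\le s,\qquad P_{a_i(\sigma-s)}w_i(s)\le W_i(\sigma)\ \text{ for }\sigma\ge s.
\end{equation}
On $(s,t)$ we use $\pa_tw_i-a_iLw_i+\lambda w_i\le R+\lambda w$ for some $\lambda>0$. We obtain
\[
w_i\le W_i+G_\lambda^{a_i}\bigl((R+\lambda w)\one_{(s,t)}\bigr)\qquad\text{on }\Omega\times(0,t).
\]
By \eqref{mixed} and \eqref{production},
\[
Q(t)^{1/2}\le CQ(s)+C\lambda^{-1/2}\bigl(Q(t)+\lambda\eps_0\bigr).
\]
For $\lambda=Q(t)/\eps_0$, the last term equals $2C\sqrt{\eps_0}\,Q(t)^{1/2}$. It can be absorbed if $\eps_0$ is small.
\end{proof}

The next lemma says that a moving particle has probability at least $1-q$ of reaching a given point before it reacts. It adapts two devices from the theory of Schr\"odinger operators with Kato class potentials \cite{AS82}: the 3G inequality \cite{CFZ88}, here in the form \eqref{3G}, and the exponential lower bound for perturbed Green functions \cite{GH08}. Neither requires the constant in \eqref{kato} to be small.

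\begin{lemma}[A dual supersolution]\label{dual}
There is $q\in(0,1)$ with the following property. Let $0<\tau\le1$ and $0\le s<t\le\min\{s+\tau,T'\}$. Let $0\le\zeta\in L^\infty(\Omega)$, $\zeta\ne0$, and put
\[
\Theta(\sigma)=e^{2(t-\sigma)/\tau}\,\Gamma_\tau\zeta.
\]
Then for each $i$ there is $\Psi_i\in\bigcap_{p<\infty}W^{2,1,p}(\Omega\times(s,t))$ which satisfies the Neumann condition and
\[
0\le\Psi_i\le q\Theta,\qquad-\pa_\sigma\Psi_i-a_iL\Psi_i+\kappa\Psi_i\ge\kappa\Theta.
\]
\end{lemma}

\begin{proof}
Write $\mathcal L=-\pa_\sigma-a_iL$. The function $\Theta$ has a positive lower bound, and $\mathcal L\Theta\ge0$ by \eqref{LGamma} and $a_i\le1$. Let
\[
\chi(\sigma)=\int_0^{t-\sigma}P_{a_ir}\bigl((\kappa\Theta)(\sigma+r)\bigr)\,dr,
\]
so that $\chi\ge0$ solves $\mathcal L\chi=\kappa\Theta$ with the Neumann condition. We claim that
\begin{equation}\label{chi}
\chi\le C_1\Theta.
\end{equation}
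Since $\Gamma_\tau\zeta\le\Theta\le e^2\Gamma_\tau\zeta$, we may replace $\Theta$ by $\Gamma_\tau\zeta$ when proving this. Consider first the part of $\kappa$ which comes from $\rho$. By \eqref{3G} and \eqref{kato},
\begin{align*}
&\int_0^{t-\sigma}\!\!\int_\Omega p_{a_ir}(x,z)\rho(z,\sigma+r)\gamma_\tau(z,y)\,dz\,dr\\
&\quad\le C\gamma_\tau(x,y)\int_0^{t-\sigma}\bigl(P_{a_ir}\rho(\sigma+r)\bigr)(x)\,dr+C\int_0^{t-\sigma}p_{Aa_ir}(x,y)\bigl(\Gamma_\tau\rho(\sigma+r)\bigr)(y)\,dr\\
&\quad\le C\gamma_\tau(x,y)+C\int_0^{A\tau}p_r(x,y)\,dr\le C\gamma_\tau(x,y).
\end{align*}
Integration against $\zeta(y)\,dy$ gives the desired bound for this part. For the other part, note that $b(z,\cdot)\le b(x,\cdot)+C|x-z|/\sqrt D$. Hence, for $r\le\tau\le1$, \eqref{compare} and \eqref{LGamma} give
\[
P_{a_ir}\bigl(b(\sigma+r)\Gamma_\tau\zeta\bigr)\le C\bigl(1+b(\sigma+r)\bigr)P_{Aa_ir}\Gamma_\tau\zeta\le C\bigl(1+b(\sigma+r)\bigr)\Gamma_\tau\zeta.
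\]
We integrate in $r$ and use $[b]_2\le K$. This proves \eqref{chi}.

Now let $H(g,h)=g(1-e^{-h/g})$ for $g>0$ and $h\ge0$. This function is concave, with $\pa_hH=e^{-h/g}$ and $\pa_gH=1-(1+h/g)e^{-h/g}\ge0$. Therefore $\Psi_i=H(\Theta,\chi)$ satisfies
\[
\mathcal L\Psi_i\ge\pa_gH\,\mathcal L\Theta+\pa_hH\,\mathcal L\chi\ge e^{-\chi/\Theta}\kappa\Theta=\kappa(\Theta-\Psi_i).
\]
By \eqref{chi}, $0\le\Psi_i\le q\Theta$ with $q=1-e^{-C_1}$.
\end{proof}

\begin{lemma}[Loss of potential]\label{loss}
Let $0<\tau'\le\tau\le1$ and $s,t\in[0,T']$. If $t\le s$, then $\Gamma_{\tau'}\rho(t)\le C\sqrt{\tau'}\,Q(s)$. If $s<t\le s+\tau$, then
\begin{equation}\label{contraction}
\Gamma_{\tau'}\rho(t)\le q\,e^{2(t-s)/\tau}\,\Gamma_\tau\rho(s)+C\sqrt{\tau'}\,Q(s).
\end{equation}
\end{lemma}

\begin{proof}
The case $t\le s$ follows from \eqref{old}, \eqref{production} and \eqref{smallscale}. For $t>s$ we split the mass into two parts. Define, for $\sigma\in[s,t]$,
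\[
V^0(x,\sigma)=\min_{s\le r\le\sigma}V(x,r).
\]
This is the immobile mass which has not been released since time $s$. It is Lipschitz in time, and
\[
0\le-\pa_\sigma V^0\le(-\pa_\sigma V)_+=\Bigl(\sum_iF_i\Bigr)_+\le R.
\]
Put $S_i=-\pa_\sigma V^0\,R_i/R$ where $R>0$, and $S_i=0$ elsewhere. Then
\begin{equation}\label{release}
0\le S_i\le R_i,\qquad\sum_iS_i=-\pa_\sigma V^0,\qquad\sum_i\int_s^tS_i\,d\sigma\le V(s).
\end{equation}
Let $w_i^0$ solve the Neumann problem
\[
\pa_\sigma w_i^0-a_iLw_i^0+\kappa w_i^0=S_i,\qquad w_i^0(s)=w_i(s).
\]
The function $w_i$ solves the same problem with the source $R_i$, so $0\le w_i^0\le w_i$. We set
\[
\rho^0=V^0+\sum_iw_i^0,\qquad\rho^1=\rho-\rho^0\ge0.
\]

\medskip
{\it The part $\rho^0$.} By \eqref{old}, $w_i^0\le W_i+G_0^{a_i}(S_i\one_{(s,t)})$, and also $V^0\le V(s)$. From \eqref{release}, \eqref{production} and \eqref{smallscale} we deduce
\begin{equation}\label{rho0}
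\Gamma_{\tau'}\rho^0(t)\le C\sqrt{\tau'}\,Q(s).
\end{equation}

\medskip
{\it The part $\rho^1$.} We have $\rho^1(s)=0$ and
\[
\pa_\sigma\rho^1=LZ^1+\kappa\sum_iw_i^0,\qquad\text{where }0\le Z^1:=\sum_ia_i(w_i-w_i^0)\le\rho^1.
\]
Take $\zeta,\Theta,\Psi_i$ as in Lemma \ref{dual}. Since $L\Theta\le\frac2\tau\Theta=-\pa_\sigma\Theta$, testing this equation with $\Theta$ gives
\[
\int_\Omega\rho^1(t)\,\Gamma_\tau\zeta\,dx\le\sum_i\int_s^t\!\!\int_\Omega\kappa w_i^0\,\Theta\,dx\,d\sigma.
\]
Testing the equation of $w_i^0$ with $\Psi_i$ gives
\[
\int_s^t\!\!\int_\Omega\kappa w_i^0\,\Theta\,dx\,d\sigma\le\int_\Omega w_i(s)\Psi_i(s)\,dx+\int_s^t\!\!\int_\Omega S_i\Psi_i\,dx\,d\sigma.
\]
We sum over $i$ and use $\Psi_i\le qe^{2(t-s)/\tau}\Gamma_\tau\zeta$ together with \eqref{release}. This yields
\[
\int_\Omega\rho^1(t)\,\Gamma_\tau\zeta\,dx\le q\,e^{2(t-s)/\tau}\int_\Omega\rho(s)\,\Gamma_\tau\zeta\,dx.
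\]
The operator $\Gamma_\tau$ is symmetric and $\zeta\ge0$ is arbitrary, so
\[
\Gamma_{\tau'}\rho^1(t)\le\Gamma_\tau\rho^1(t)\le qe^{2(t-s)/\tau}\Gamma_\tau\rho(s).
\]
Adding \eqref{rho0} proves \eqref{contraction}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose the statement is false. Then there is a sequence of solutions to \eqref{model}--\eqref{hyp}, with the same $\Omega,l,K,T$ and on intervals $(0,T_k)$, such that $Q_k(T_k)\to\infty$. The coefficients $D$ and $a_i$ may depend on $k$, and $\Gamma_\tau\rho_k$ is formed with the corresponding $D$. Extend $Q_k$ to $[T_k,T]$ as a constant, and let
\[
T_*=\sup\Bigl\{t\in[0,T]:\ \sup_kQ_k(t)<\infty\Bigr\}.
\]
For $t\le1$, \eqref{potential} with $s=0$ and $\tau=t$ gives $[w_k]_{1,(0,t)}\le Ct$. Hence $T_*>0$ by Lemma \ref{criterion}. After passing to a subsequence, there are times $t_k\le T_k$ with
\[
t_k\to T_*\qquad\text{and}\qquad Q_k(t_k)\to\infty.
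\]
Define
\[
\eta(\tau)=\limsup_{k\to\infty}\ \sup_{0\le t\le t_k}\|\Gamma_\tau\rho_k(t)\|_{\infty,\Omega},\qquad\eta_*=\lim_{\tau\downarrow0}\eta(\tau).
\]
The limit exists by monotonicity and is finite by \eqref{kato}.

Fix $\tau\in(0,1]$ and $s\in(0,T_*)$ with $T_*-s<\tau$. For all $\tau'\le\tau$, Lemma \ref{loss} gives
\[
\eta(\tau')\le q\,e^{2(T_*-s)/\tau}\eta(\tau)+C\sqrt{\tau'}\,\sup_kQ_k(s),
\]
and the last supremum is finite. Let first $\tau'\to0$, then $s\to T_*$, and then $\tau\to0$. We find $\eta_*\le q\eta_*$, and therefore $\eta_*=0$.

Now choose $\tau$ with $Ke^2\eta(\tau)<\eps_0$, and $s\in(0,T_*)$ with $T_*-s<\tau$. By \eqref{potential}, $[w_k]_{1,(s,t_k)}\le\eps_0$ for large $k$. Lemma \ref{criterion} gives $Q_k(t_k)\le CQ_k(s)^2$. The right-hand side is bounded, which is a contradiction.
\end{proof}

\section{Arbitrary diffusion coefficients}\label{arb}

For a solution to \eqref{S} we put $v_i=1+u_i$ and $\varrho=\sum_iv_i$. By \eqref{A2} and \eqref{A3},
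\begin{equation}\label{structure}
f_i(u)\ge-Kv_i\varrho,\qquad\sum_if_i(u)\le K\varrho,\qquad|f_i(u)|\le2K\varrho^2.
\end{equation}
Since $e^{td_i\Delta}$ is a contraction in $L^\infty(\Omega)$, it follows from \eqref{mild} that
\begin{equation}\label{local}
\varrho\le C_0\quad\text{on }\Omega\times(0,2t_0),
\end{equation}
where $t_0,C_0>0$ depend only on $m,K,M$.

\begin{lemma}\label{regular}
Let $d_i>0$, and suppose that $\varrho\le\Lambda$ on $\Omega\times(0,t_1]$. The following holds with constants $C,c>0$ depending only on $\Omega,m,K$.
\begin{itemize}
\item[(i)] $\sqrt{d_i}\,\|\nabla v_i(t)\|_{\infty,\Omega}\le C(\Lambda t^{-1/2}+\Lambda^2t^{1/2})$ for $0<t\le t_1$.
\item[(ii)] If $t_1\ge2/\Lambda$ and $v_i(x,t_1)\ge\Lambda/(2m)$, then $v_i(x,t)\ge\Lambda/(4m)$ for all $t\in[t_1-c/\Lambda,t_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{mild}, \eqref{smooth} and \eqref{structure}. By \eqref{smooth}, the norm of $e^{(t+h)d_i\Delta}-e^{td_i\Delta}$ on $L^\infty(\Omega)$ is at most $C\min\{1,h/t\}\le C\sqrt{h/t}$. Duhamel's formula starting from $t_1-2/\Lambda$ therefore gives
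\[
\|v_i(t_1)-v_i(t_1-h)\|_{\infty,\Omega}\le C\Lambda\sqrt{\Lambda h}\qquad\text{for }0\le h\le1/\Lambda,
\]
which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{bound} on the part of $(0,T)$ where the solution exists. Suppose this fails. Then there is a sequence of systems with the same $\Omega,m,K,M,T$, with coefficients $d^k\in[0,\infty)^m$, for which the supremum of $\varrho$ tends to infinity. We usually omit the index $k$. Constants are independent of $k$, and $o(1)$ denotes a function which tends to zero uniformly as $k\to\infty$.

\medskip
{\it Step 1: grouping the species.} Along a subsequence, the species can be partitioned into sets $I_0,I_1,\ldots,I_J$, independent of $k$, with the following properties.
\begin{itemize}
\item $I_0$ is the set of immobile species.
\item For $j\ge1$, all ratios of diffusion coefficients within $I_j$ are bounded.
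\item There is a sequence $\eps=\eps_k\downarrow0$ such that $d_{i'}\le\eps d_i$ whenever $i\in I_j$, $i'\in I_{j'}$ and $1\le j<j'$.
\end{itemize}
Choose $\Lambda=\Lambda_k\to\infty$ smaller than both $\log(1/\eps)$ and the supremum of $\varrho$. Then
\begin{equation}\label{slow}
\eps^{1/4}\Lambda^N\to0\qquad\text{for every }N.
\end{equation}
For large $k$, let $t_k\in[2t_0,T]$ be the first time at which $\|\varrho(t_k)\|_{\infty,\Omega}=\Lambda$. From now on we work on the interval $(t_0,t_k)$. There, Lemma \ref{regular} gives
\begin{equation}\label{grad}
\sqrt{d_i}\,|\nabla v_i|\le C\Lambda^2\qquad\text{for }i\notin I_0.
\end{equation}

We shall prove by induction on $j=1,\ldots,J$ that
\begin{equation}\label{claim}
[v_i]_2\le C\qquad\text{for all }i\in I_j.
\end{equation}
Fix $j$, and let
\[
I^+=I_1\cup\ldots\cup I_{j-1},\qquad I^-=I_0\cup I_{j+1}\cup\ldots\cup I_J
\]
be the sets of faster and slower species. Assume that $[v_i]_2\le C$ for $i\in I^+$. This assumption is empty if $j=1$. Put $D=\max_{i\in I_j}d_i$.

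\medskip
{\it Step 2: removing the faster species.} Set
\[
b=1+\sum_{i\in I^+}v_i,\qquad B(x,t)=K\int_{t_0}^tb(x,s)\,ds.
\]
Then $[b]_2\le C$ and $0\le B\le C$. By \eqref{grad}, and by integrating the equations with $i\in I^+$ in time,
\begin{equation}\label{flat}
\sqrt D\,\bigl(|\nabla b|+|\nabla B|\bigr)\le C\sqrt\eps\,\Lambda^2,\qquad D|\Delta B|\le C\eps\Lambda^2.
\end{equation}
For $i\notin I^+$ let $y_i=e^{-B}v_i$, and let $y=\sum_{i\notin I^+}y_i$. Then $c\le y_i\le\Lambda$ for some $c>0$. If $d_i>0$, then $y_i$ satisfies the Neumann condition, and
\[
d_i\Delta y_i-e^{-B}d_i\Delta v_i=e^{-B}d_i\bigl(-2\nabla B\cdot\nabla v_i+v_i|\nabla B|^2-v_i\Delta B\bigr)=o(1)
\]
by $d_i\le D$, \eqref{grad}, \eqref{flat} and \eqref{slow}. Consequently, for all $i\notin I^+$,
\[
g_i:=\pa_ty_i-d_i\Delta y_i=e^{-B}\bigl(f_i(u)-Kbv_i\bigr)+o(1).
\]
We have $\varrho=b-1+e^By$, and \eqref{structure} gives $\sum_{i\notin I^+}f_i(u)\le Kb\varrho$. Since $b\ge1$ and $y_i\ge c$, the $o(1)$ terms can be absorbed for large $k$, and we obtain
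\begin{equation}\label{reduced}
g_i\ge-C(b+y)y_i,\qquad\sum_{i\notin I^+}g_i\le2Kb^2.
\end{equation}

\medskip
{\it Step 3: immobilizing the slower species.} Let $\Pi=e^{\sqrt\eps D\Delta}$. This operator averages over a length which is short for $I_j$ and long for $I^-$. Indeed, if $\sqrt D|\nabla\varphi|\le C\Lambda^2$ and $|\psi|\le C\Lambda$, then \eqref{gauss} gives
\begin{equation}\label{commute}
|\Pi(\varphi\psi)-\varphi\,\Pi\psi|\le C\eps^{1/4}\Lambda^3=o(1).
\end{equation}
This applies to $\varphi=b$ and to $\varphi=y_i$ with $i\in I_j$. On the other hand, \eqref{smooth} gives
\begin{equation}\label{frozen}
|d_i\Delta\Pi y_i|\le C\sqrt\eps\,\Lambda=o(1)\qquad\text{for }i\in I^-.
\end{equation}

For $i\in I_j$ put $w_i=\Pi y_i\geq c$, $F_i=\Pi g_i$ and $a_i=d_i/D$. Then $\pa_tw_i-a_iD\Delta w_i=F_i$. By \eqref{reduced} and \eqref{commute}, for large $k$,
\begin{equation}\label{lower}
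w_i=y_i+o(1),\qquad F_i\ge-C(b+\Pi y)w_i.
\end{equation}
By \eqref{reduced} and \eqref{frozen}, the function $Y=\sum_{i\in I^-}\Pi y_i$ satisfies
\[
\pa_tY+\sum_{i\in I_j}F_i\le2K\,\Pi(b^2)+1.
\]
Moreover, $[\Pi(b^2)]_1\le[b]_2^2\le C$, and $Y(t_0)\le C_0$ by \eqref{local}. For a sufficiently large constant $C_2$ we therefore have
\[
V(t):=C_2-\int_{t_0}^t\sum_{i\in I_j}F_i\,ds\ \ge\ Y(t)\ge0.
\]
In particular $\Pi y\le V+\sum_{i\in I_j}w_i$. By \eqref{lower}, \eqref{flat} and \eqref{local}, the functions $w_i,V,b$ satisfy \eqref{model} and \eqref{hyp} on $(t_0,t_k)$, with $K$ replaced by a constant independent of $k$. Proposition \ref{key} gives $[w_i]_2\le C$. Since $v_i=e^B(w_i+o(1))$, this proves \eqref{claim}.

\medskip
{\it Step 4: conclusion.} We now know that $b=1+\sum_{i\notin I_0}v_i$ satisfies $[b]_2\le C$. By \eqref{structure}, the function $Y=\sum_{i\in I_0}v_i$ obeys $\pa_tY\le Kb(b+Y)$, so $Y\le C$ by Gronwall's lemma. Since $\|\varrho(t_k)\|_{\infty,\Omega}=\Lambda$, for large $k$ there are a mobile species $i$ and a point $x$ with $v_i(x,t_k)\ge\Lambda/(2m)$. The function $v_i$ is continuous, so Lemma \ref{regular}(ii) yields $[v_i]_2^2\ge c\Lambda\to\infty$. This contradicts \eqref{claim}.
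\end{proof}

Two examples with conserved mass show that Theorem \ref{main} is optimal. The first is an elementary version of the mechanism in \cite{MKSZ16}, where finite time blow-up is proved for closely related systems.

\begin{proposition}[Optimality]\label{sharp}\hfill
\begin{itemize}
\item[(i)] Let $p>1$, $d=(1,0)$ and $f_2=-f_1=u_1u_2^p$. Then solutions with initial data bounded by $1$ admit no common bound on $\Omega\times(0,T)$ for $T=2/(p-1)$.
\item[(ii)] Let $d=(1,0,0)$, $f_2=-f_1=u_2(u_1-u_3)$, $f_3=0$ and $x_0\in\Omega$. Then the global solution with initial data $(1,1,|x-x_0|^2)$ is unbounded.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $u_{1,0}=1$, and let $u_{2,0}$ be the indicator function of a ball $E\subset\Omega$. Suppose that $u\le C$ on $(0,T)$, independently of $E$. Then $1-u_1\le C\int_0^Te^{\sigma\Delta}\one_E\,d\sigma\le\frac12$ if $E$ is small. Hence $\pa_tu_2\ge\frac12u_2^p$ on $E$, and $u_2$ blows up no later than $T$, a contradiction.

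(ii) The function $\phi=\int_0^tu_1\,ds$ satisfies the Neumann condition, and
\[
\Delta\phi=u_1+u_2-2,\qquad u_2=\exp\bigl(\phi-t|x-x_0|^2\bigr).
\]
Suppose $u$ is bounded. The first identity bounds $\phi-\ol\phi$ and the second bounds $\phi(x_0,t)$, so $\phi$ is bounded. Then $\ol{u_2}\to0$, and thus $\frac d{dt}\ol\phi=\ol{u_1}\to2$, a contradiction.
\end{proof}

\section{Applications}\label{appl}

\subsection{Vanishing diffusion and shadow limits}

For $d_i=\infty$ we define solutions by \eqref{mild} for $t>0$, with the convention $e^{td_i\Delta}g=\ol g$. Local existence, uniqueness and continuation hold as before.

\begin{proof}[Proof of Corollary \ref{limits}]
Let $d^k\to d$, and let $[0,T]$ lie within the interval of existence of $u$. By Theorem \ref{main}, the functions $u^k$ are uniformly bounded on $\Omega\times(0,T)$. For each $t>0$ we have $e^{td_i^k\Delta}\to e^{td_i\Delta}$ strongly in $L^2(\Omega)$. Subtracting the formulas \eqref{mild} and using \eqref{A1} gives
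\[
\|u^k(t)-u(t)\|_{2,\Omega}\le r_k(t)+C\int_0^t\|u^k(s)-u(s)\|_{2,\Omega}\,ds,
\]
where the $r_k$ are uniformly bounded and $r_k(t)\to0$ for each $t>0$. By Gronwall's lemma, $u^k(t)\to u(t)$ in $L^2(\Omega)$, and hence in $L^p(\Omega)$ for all $p<\infty$. Thus $u$ inherits the bound in \eqref{bound}, and it is global.
\end{proof}

\subsection{Equilibration of complex balanced networks with immobile species}\label{CB}

Consider finitely many reactions $\alpha_r\to\beta_r$ between \emph{complexes} $\alpha_r,\beta_r\in\mathbb N_0^m$, with rate constants $k_r>0$. The law of mass action gives
\[
f(u)=\sum_rk_ru^{\alpha_r}(\beta_r-\alpha_r),\qquad u^\alpha=\prod_iu_i^{\alpha^i}.
\]
Let $\mathcal S$ be the span of the vectors $\beta_r-\alpha_r$. The nonzero elements of $\mathcal S^\perp$ are the conservation laws. The averages $\ol u(t)$ remain in the \emph{compatibility class} $\mathcal C=(\ol{u_0}+\mathcal S)\cap\R^m_+$. A \emph{boundary equilibrium} is a zero of $f$ on $\pa\R^m_+$.

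The network is \emph{complex balanced} if there is a positive state $u_\infty$ such that, for every complex $\alpha$,
\[
\sum_{r:\,\alpha_r=\alpha}k_ru_\infty^{\alpha_r}=\sum_{r:\,\beta_r=\alpha}k_ru_\infty^{\alpha_r}.
\]
In this case every reaction belongs to a cycle of reactions. Moreover, every class containing a positive point contains exactly one positive equilibrium, and this equilibrium is complex balanced \cite{HJ72}.

The proof below follows the entropy method of \cite{DFT17,FT18,EMT20}. The new ingredient is a weighted Poincar\'e inequality whose constant is a potential of the entropy density.

\begin{proof}[Proof of Theorem \ref{equil}]
The solution is global by Theorem \ref{main}. We rescale so that $|\Omega|=1$. Constants may now depend on all the data, but not on time. Let $I_0$ be the set of immobile species, $\xi_i=u_i/u_{i,\infty}$, and $\Phi(x,y)=x\log(x/y)-x+y$. Define
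\begin{gather*}
h=\sum_iu_{i,\infty}\Phi(\xi_i,1),\qquad h_d=\sum_id_iu_{i,\infty}\Phi(\xi_i,1),\\
\mathcal R(\xi)=\sum_r\bigl(\sqrt{\xi^{\alpha_r}}-\sqrt{\xi^{\beta_r}}\bigr)^2,\qquad\mathcal D=\sum_{i\notin I_0}\|\nabla\sqrt{\xi_i}\|_{2,\Omega}^2+\int_\Omega\mathcal R(\xi)\,dx.
\end{gather*}

\medskip
{\it Step 1: entropy inequalities.} Complex balance and $\Phi(x,y)\ge(\sqrt x-\sqrt y)^2$ give
\[
-\sum_if_i(u)\log\xi_i=\sum_rk_ru_\infty^{\alpha_r}\Phi(\xi^{\alpha_r},\xi^{\beta_r})\ge c\,\mathcal R(\xi).
\]
Thus $\pa_th-\Delta h_d\le-c\sum_{i\notin I_0}|\nabla\sqrt{\xi_i}|^2-c\,\mathcal R(\xi)$ for positive solutions. Let
\[
\mathcal Ng=\int_0^\infty(e^{\sigma\Delta}g-\ol g)\,d\sigma+C_3\,\ol g,
\]
where $C_3$ is so large that $\mathcal Ng\ge\ol g$ for all $g\ge0$. Then $-\Delta\mathcal Ng=g-\ol g$, and we obtain
\begin{gather}
\ol h(t)+c\int_s^t\mathcal D\,d\sigma\le\ol h(s)\qquad\text{for }s\le t,\label{E1}\\
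\mathcal Nh(t)+\int_0^th_d\,d\sigma\le Cy(t),\qquad\text{where }y(t):=1+\int_0^t\ol{h_d}\,d\sigma.\label{E2}
\end{gather}
For nonnegative data, these inequalities follow by approximation with positive data, continuous dependence and lower semicontinuity.

\medskip
{\it Step 2: $y$ is bounded.} Let $0\le g\in L^\infty(\Omega)$, $g\neq0$, and $\varphi\in H^1(\Omega)$. Multiplying $g=-\Delta\mathcal Ng+\ol g$ by $\varphi^2/\mathcal Ng$ and integrating by parts gives $\int_\Omega g\varphi^2/\mathcal Ng\,dx\le\|\varphi\|^2_{H^1(\Omega)}$. Therefore
\[
\int_\Omega g\varphi^2dx\le\|\mathcal Ng\|_{\infty,\Omega}\|\varphi\|_{H^1(\Omega)}^2.
\]
We take $g=\xi_j\le C(1+h)$ and $\varphi=\xi_i^{1/2}-(\ol{\xi_i})^{1/2}$, where $i$ is mobile and $j$ is arbitrary. By \eqref{E2} and Poincar\'e's inequality,
\[
\Bigl|\,\bigl\|(\xi_i\xi_j)^{1/2}\bigr\|_{2,\Omega}-\bigl(\ol{\xi_i}\;\ol{\xi_j}\bigr)^{1/2}\Bigr|^2\le\int_\Omega\xi_j\varphi^2dx\le Cy\,\mathcal D.
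\]
Every complex with two molecules contains a mobile one. For the remaining complexes $\alpha$ we have $\|\sqrt{\xi^\alpha}\|^2_{2,\Omega}=(\ol\xi)^\alpha$. The triangle inequality now gives
\[
\mathcal R(\ol\xi)\le Cy\,\mathcal D.
\]

Next we show, as in \cite{FT18}, that $\sum_i(\ol{\xi_i}-1)^2\le C\mathcal R(\ol\xi)$. By \eqref{E1}, $\ol u$ stays in a compact subset of $\mathcal C$. Every zero of $\mathcal R$ is an equilibrium, so the only zero in $\mathcal C$ is $u_\infty$. With $e_i=\ol{\xi_i}-1$, the quadratic part of $\mathcal R$ at this point is $\frac14\sum_r((\beta_r-\alpha_r)\cdot e)^2$. It is positive definite along $\mathcal C$, because $e\perp\mathcal S$ and $\ol u-u_\infty\in\mathcal S$ imply $\sum_iu_{i,\infty}e_i^2=0$. The inequality follows by compactness.

Combining these estimates with the logarithmic Sobolev inequality on $\Omega$, we find
\[
y'=\ol{h_d}\le C\sum_{i\notin I_0}\Bigl(\|\nabla\sqrt{\xi_i}\|_{2,\Omega}^2+(\ol{\xi_i}-1)^2\Bigr)\le Cy\,\mathcal D.
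\]
Since $\mathcal D$ is integrable on $(0,\infty)$, the function $y$ is bounded. Hence
\begin{equation}\label{E3}
[h_d]_{1,(0,\infty)}\le C\qquad\text{and}\qquad\ol{h_d}\le C\mathcal D.
\end{equation}

\medskip
{\it Step 3: $u$ is bounded.} Each complex contains at most one immobile molecule, so $U=(u_j)_{j\in I_0}$ solves a linear system
\[
\pa_tU=\mathbb A(u)U+g(u).
\]
Here $\mathbb A$ and $g$ are polynomials in the mobile concentrations, of degree at most one and two respectively. The matrix $\mathbb A$ has nonnegative off-diagonal entries and nonpositive column sums, so its propagator is a contraction in $\ell^1$.

Form a directed graph on $I_0\cup\{0\}$ as follows. Each reaction gives an edge from the immobile species in $\alpha_r$ to the one in $\beta_r$, where $0$ stands for the absence of such a species. The components of this graph are strongly connected, and $\mathbb A$ is block diagonal with respect to them. Call a component $\mathcal J$ \emph{closed} if $0\notin\mathcal J$. For a closed component, $\sum_{j\in\mathcal J}u_j(x,t)$ does not depend on $t$, so these concentrations are bounded.

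On the block corresponding to the component of $0$, we have $\|e^{t_1\mathbb A(u_\infty)}\|\le\frac14$ for some $t_1>0$. Moreover, $\|\mathbb A(u)-\mathbb A(u_\infty)\|\le C(\sqrt{h_d}+h_d)$. The propagator of this block over an interval of length $t_1$ therefore has norm at most $\frac12$, provided the integral of $h_d(x,\cdot)$ over that interval is small. By \eqref{E3}, the number of disjoint intervals on which this fails is bounded independently of $x$. So the propagator of this block decays exponentially, uniformly in $x$.

Fix $T>0$, let $\Lambda=\|\varrho\|_{L^\infty(\Omega\times(0,T))}$, and suppose that $\Lambda$ is large. For mobile $i$ we have $u_i^2\le C+Ch_d\,\Lambda/\log\Lambda$. The preceding discussion and \eqref{E3} give
\[
|U|\le C+C\Lambda/\log\Lambda\le\Lambda/4.
\]
Hence $v_i(x,t)\ge\Lambda/(2m)$ for some mobile $i$ and some $(x,t)$ with $t\le T$. By \eqref{local}, $t\ge t_0$. Lemma \ref{regular}(ii) then yields $[h_d]_{1,(0,T)}\ge c\log\Lambda$. By \eqref{E3}, $\Lambda$ is bounded independently of $T$.

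\medskip
{\it Step 4: convergence.} Define $u_j^*=u_{j,\infty}\xi_j^*$, where
\begin{equation}\label{ustar}
\xi_j^*(x)=\begin{cases}\displaystyle\frac{\sum_{l\in\mathcal J}u_{l,0}(x)}{\sum_{l\in\mathcal J}u_{l,\infty}}&\text{if $j$ belongs to a closed component $\mathcal J$},\\[3mm]
1&\text{otherwise.}\end{cases}
\end{equation}
By the block structure of $\mathbb A$, this is a steady state. Each closed component gives a conservation law involving only immobile species, so $u^*=u_\infty$ if there is no such law.

The pointwise conservation laws show that
\[
\mathcal E=\sum_i\int_\Omega u_{i,\infty}\Phi(\xi_i,\xi_i^*)\,dx
\]
differs from $\ol h$ by a constant; here $\Phi(0,0)=0$. Since $\xi_i\le C\xi_i^*$, we have $\Phi(\xi_i,\xi_i^*)\le C(\sqrt{\xi_i}-\sqrt{\xi_i^*})^2$. Put $\xi_0=1$. Since $u$ is bounded, every edge $j\to l$ of the graph satisfies
\[
(\sqrt{\xi_j}-\sqrt{\xi_l})^2\le C\bigl(\mathcal R(\xi)+h_d\bigr).
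\]
For $j\in I_0$, the value $\xi_j^*$ lies between the minimum and the maximum of the $\xi_l$ in the component of $j$. It follows from \eqref{E3} that $\mathcal E\le C\mathcal D$. By \eqref{E1}, $\mathcal E$ decays exponentially, and hence so does $\|u-u^*\|_{2,\Omega}$.

By \eqref{smooth}, the mobile components have uniformly bounded gradients for $t\ge1$. Interpolation shows that they converge exponentially in $L^\infty(\Omega)$. With $U^*=(u_j^*)_{j\in I_0}$ we then have
\[
\pa_t(U-U^*)=\mathbb A(u_\infty)(U-U^*)+O(e^{-\lambda t}),
\]
uniformly in $x$. The vector $U-U^*$ has zero sum over every closed component. On the invariant subspace of such vectors, $e^{t\mathbb A(u_\infty)}$ decays exponentially, because the components are strongly connected. Thus $U\to U^*$ exponentially in $L^\infty(\Omega)$.
\end{proof}

\begin{thebibliography}{MKSZ16}

\bibitem[AS82]{AS82} M. Aizenman, B. Simon. Brownian motion and Harnack inequality for Schr\"odinger operators. Comm. Pure Appl. Math. 35 (1982), 209--273.

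\bibitem[BDD26]{BDD26} H. Bouton, L. Desvillettes, H. Dietert. Simple proofs for the existence of smooth solutions to a reaction-diffusion system modeling reversible chemistry. arXiv:2605.23709.

\bibitem[CDF14]{CDF14} J.A. Ca\~nizo, L. Desvillettes, K. Fellner. Improved duality estimates and applications to reaction-diffusion equations. Comm. Partial Differential Equations 39 (2014), 1185--1204.

\bibitem[CFZ88]{CFZ88} M. Cranston, E. Fabes, Z. Zhao. Conditional gauge and potential theory for the Schr\"odinger operator. Trans. Amer. Math. Soc. 307 (1988), 171--194.

\bibitem[CGV19]{CGV19} M.C. Caputo, T. Goudon, A. Vasseur. Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension. Anal. PDE 12 (2019), 1773--1804.

\bibitem[CK15]{CK15} M. Choulli, L. Kayser. Gaussian lower bound for the Neumann Green function of a general parabolic operator. Positivity 19 (2015), 625--646.

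\bibitem[CMT21]{CMT21} B.P. Cupps, J. Morgan, B.Q. Tang. Uniform boundedness for reaction-diffusion systems with mass dissipation. SIAM J. Math. Anal. 53 (2021), 323--350. arXiv:1905.10599.

\bibitem[Dav89]{Dav89} E.B. Davies. Heat Kernels and Spectral Theory. Cambridge University Press, 1989.

\bibitem[DF15]{DF15} L. Desvillettes, K. Fellner. Duality and entropy methods for reversible reaction-diffusion equations with degenerate diffusion. Math. Methods Appl. Sci. 38 (2015), 3432--3443.

\bibitem[DFPV07]{DFPV07} L. Desvillettes, K. Fellner, M. Pierre, J. Vovelle. Global existence for quadratic systems of reaction-diffusion. Adv. Nonlinear Stud. 7 (2007), 491--511.

\bibitem[DFT17]{DFT17} L. Desvillettes, K. Fellner, B.Q. Tang. Trend to equilibrium for reaction-diffusion systems arising from complex balanced chemical reaction networks. SIAM J. Math. Anal. 49 (2017), 2666--2709.

\bibitem[EMT20]{EMT20} A. Einav, J. Morgan, B.Q. Tang. Indirect diffusion effect in degenerate reaction-diffusion systems. SIAM J. Math. Anal. 52 (2020), 4314--4361.

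\bibitem[FMT20]{FMT20} K. Fellner, J. Morgan, B.Q. Tang. Global classical solutions to quadratic systems with mass control in arbitrary dimensions. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 281--307.

\bibitem[FMT21]{FMT21} K. Fellner, J. Morgan, B.Q. Tang. Uniform-in-time bounds for quadratic reaction-diffusion systems with mass dissipation in higher dimensions. Discrete Contin. Dyn. Syst. Ser. S 14 (2021), 635--651.

\bibitem[FT18]{FT18} K. Fellner, B.Q. Tang. Convergence to equilibrium of renormalised solutions to nonlinear chemical reaction-diffusion systems. Z. Angew. Math. Phys. 69 (2018), no. 3.

\bibitem[GH08]{GH08} A. Grigor'yan, W. Hansen. Lower estimates for a perturbed Green function. J. Anal. Math. 104 (2008), 25--58.

\bibitem[HJ72]{HJ72} F. Horn, R. Jackson. General mass action kinetics. Arch. Rational Mech. Anal. 47 (1972), 81--116.

\bibitem[Kan90]{Kan90} J.I. Kanel. Solvability in the large of a system of reaction-diffusion equations with the balance condition. Differential Equations 26 (1990), 331--339.

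\bibitem[Lun95]{Lun95} A. Lunardi. Analytic Semigroups and Optimal Regularity in Parabolic Problems. Birkh\"auser, 1995.

\bibitem[MKSZ16]{MKSZ16} A. Marciniak-Czochra, G. Karch, K. Suzuki, J. Zienkiewicz. Diffusion-driven blowup of nonnegative solutions to reaction-diffusion-ODE systems. Differential Integral Equations 29 (2016), 715--730.

\bibitem[Pie10]{Pie10} M. Pierre. Global existence in reaction-diffusion systems with control of mass: a survey. Milan J. Math. 78 (2010), 417--455.

\bibitem[PS97]{PS97} M. Pierre, D. Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. SIAM J. Math. Anal. 28 (1997), 259--269.

\bibitem[Sou18]{Sou18} P. Souplet. Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth. J. Evol. Equ. 18 (2018), 1713--1720.

\end{thebibliography}
\end{document}
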